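\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Counting interval graphs and $d$-representable complexes\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the estimates of Bukh and Jeffs for the numbers of interval graphs and of $d$-representable complexes on $n$ vertices. The original proofs rest on the asymptotic enumeration of interval orders, and through it on Zagier's work on the Dedekind eta function. For the bounds on $d$-representable complexes we replace this input by a direct count. For the finer estimate on interval graphs we replace it by the observation that a certain formal power series solves the heat equation. We also count $d$-collapsible complexes, by a construction that is simpler than theirs and gives a larger constant.
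\end{abstract}

\section{Introduction}

Let $C_1,\dotsc,C_n$ be nonempty convex sets in $\R^d$, and write $C_\sigma=\bigcap_{i\in\sigma}C_i$ for $\sigma\subseteq[n]=\{1,\dotsc,n\}$. The sets $\sigma$ with $C_\sigma\neq\emptyset$ form a simplicial complex, the \emph{nerve} of the tuple. Complexes that arise this way are \emph{$d$-representable}, and $f_d(n)$ denotes their number. We take the $C_i$ to be compact, since finitely many points witness all the nonempty intersections and each $C_i$ may be shrunk to the convex hull of its witnesses.

A \emph{$d$-collapse} of a complex picks a face that has at most $d$ vertices and lies in only one maximal face, and removes every face containing it. A complex is \emph{$d$-collapsible} if a sequence of such steps removes all its vertices. Let $g_d(n)$ be the number of these complexes on $[n]$. By a theorem of Wegner~\cite{wegner}, $f_d(n)\le g_d(n)$.

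Bukh and Jeffs~\cite{bj} estimated both quantities for fixed $d$. We reprove their three main theorems using only Helly's theorem, Stirling's formula and standard facts about power series.

\paragraph{One-dimensional case.}
Intervals that meet pairwise have a common point, so $f_1(n)$ is the number of labeled interval graphs. Following earlier work that includes Hanlon's~\cite{hanlon}, Gavoille and Paul~\cite{gp} showed that $\log f_1(n)=2n\log n-O(n\log\log n)$. Bukh and Jeffs found the next term.

\begin{theorem}[\cite{bj}]\label{thm:interval}
There are $e^{2n\log n-(2+\log(\pi^2/6))n+O(\log n)}$ interval graphs on $[n]$.
\end{theorem}

They compare interval graphs with interval orders, and then quote the asymptotic formula of Brightwell and Keller~\cite{bk} for labeled interval orders. That formula is deduced from the generating functions of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk} and of Khamis~\cite{khamis}, together with a theorem of Zagier~\cite{zagier} whose proof uses a ``half-derivative'' of the eta function, Dirichlet series and Mellin transforms. Hwang and Jin~\cite{hj} obtained asymptotics of this kind by a double saddle-point analysis instead.

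We keep the map that Bukh and Jeffs use for the comparison, and invert it in one paragraph. The rest of the chain is replaced by a signed count and a short calculation with formal power series. The identities in that calculation are known, and are credited where they appear. The step we have not seen elsewhere is the derivation of Zagier's identity from the heat equation, which avoids all analytic limits.

\paragraph{Higher-dimensional case.}
\begin{theorem}[\cite{bj}]\label{thm:complex}
For every fixed $d\ge1$,
\[
\tfrac{2}{d^d}n^d\log n-O(n^d)\le\log f_d(n)\le\tfrac{2}{(d-1)!}n^d\log n+O(n^d).
\]
\end{theorem}

In \cite{bj} both bounds are derived from Theorem~\ref{thm:interval}. We use streamlined forms of the same two geometric ideas, but need neither Theorem~\ref{thm:interval} nor any generating function. The whole proof consists of Section~\ref{sec:complex}, Proposition~\ref{prop:sandwich} and Corollary~\ref{cor:crude}.

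\begin{theorem}\label{thm:collapsible}
For every fixed $d\ge1$,
\[
\Bigl(\frac{d}{d+1}\Bigr)^{d}\frac{n^{d+1}}{(d+1)!}-O(n^d)\le\log_2 g_d(n)\le\frac{n^{d+1}}{(d+1)!}+O(n^d).
\]
\end{theorem}

The upper bound is that of \cite{bj}. The lower bound there has the constant $(d+1)^{-(d+1)}$, which Bukh and Jeffs suspected to be sharp. Ours is $d^d/d!$ times as large, so theirs is not sharp for any $d\ge2$.

\section{Representable complexes: proof of Theorem~\ref{thm:complex}}\label{sec:complex}

\paragraph{Upper bound.}
Let $p\colon\R^d\to\R$ be the first coordinate. For each of the $N=\binom nd$ sets $\sigma\subseteq[n]$ of size $d$, the projection $p(C_\sigma)$ is a closed interval or is empty. If $|\tau|\ge d$, then Helly's theorem in the $(d-1)$-dimensional fibers of $p$ gives
\[
p(C_\tau)=\bigcap_{\sigma\subseteq\tau,\ |\sigma|=d}p(C_\sigma).
\]
So the faces with at least $d$ vertices can be read off from these $N$ intervals. Only the order of the endpoints matters, so we may replace each endpoint by its rank in $[2N]$. This leaves at most $(2N)^2$ options per interval, the empty one included. There are $O(n^{d-1})$ smaller subsets of $[n]$, and hence
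\[
\log f_d(n)\le 2N\log(2N)+O(n^{d-1})\le\tfrac{2}{(d-1)!}n^d\log n+O(n^d).
\]

\paragraph{Lower bound.}
\begin{proposition}[\cite{bj}]\label{prop:lift}
If $d\ge2$ and $m,s\ge1$, then $f_d(m+s)\ge f_{d-1}(m)^s$.
\end{proposition}
\begin{proof}
Let $\Delta_1,\dotsc,\Delta_s$ be $(d-1)$-representable complexes on $[m]$, and let $F_1,\dotsc,F_s$ be distinct facets of some $d$-dimensional polytope. Represent $\Delta_j$ by convex sets $A_{j,1},\dotsc,A_{j,m}$ in the relative interior of $F_j$. Put
\[
C_v=\conv(A_{1,v}\cup\dotsb\cup A_{s,v})\quad\text{for }v\in[m],\qquad C_{m+j}=F_j\quad\text{for }j\in[s].
\]
A convex combination of points of the polytope lies in $F_j$ only if all the points of positive weight do, so $C_v\cap F_j=A_{j,v}$. Thus $\sigma\subseteq[m]$ belongs to $\Delta_j$ exactly when $\sigma\cup\{m+j\}$ belongs to the nerve. The nerve therefore determines $\Delta_1,\dotsc,\Delta_s$.
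\end{proof}

Take $s=\lfloor n/d\rfloor$ and $m=n-(d-1)s$, both of which are $n/d+O(1)$. Applying the proposition $d-1$ times gives $f_d(n)\ge f_1(m)^{s^{d-1}}$. By Corollary~\ref{cor:crude} below,
\[
\log f_d(n)\ge s^{d-1}\bigl(2m\log m-O(m)\bigr)=\tfrac{2}{d^d}n^d\log n-O(n^d).
\]

\section{Interval graphs and tight tuples: proof of Theorem~\ref{thm:interval}}\label{sec:interval}

Call a tuple of $n$ closed intervals (single points allowed) \emph{tight of length $k$} if its set of left endpoints and its set of right endpoints are both equal to $[k]$. Let $t(n)$ be the number of tight $n$-tuples of all lengths, with $t(0)=1$. These are the composition matrices of Claesson, Dukes and Kubitzke~\cite{cdk}. They correspond to labeled interval orders, but we shall not need this fact.

\paragraph{From tuples to graphs.}
The next statement is the Sandwich Theorem of \cite{bj}, phrased for tuples.

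\begin{proposition}\label{prop:sandwich}
For $n\ge1$ we have $f_1(n)\le t(n)\le f_1(n+2)$.
\end{proposition}
\begin{proof}
Represent an interval graph by intervals of integers inside $[k]$, with $k$ as small as possible. If $j\in[k]$ were not a left endpoint, then every interval containing $j$ would contain $j-1$, and we could delete $j$ and renumber. The same applies to right endpoints. So the representation is tight, and $f_1(n)\le t(n)$.

Conversely, given a tight tuple $([l_v,r_v])_{v\in[n]}$ of length $k$, form the intersection graph of
\[
J_0=[0,1],\qquad J_v=[l_v,r_v+1]\quad(v\in[n]),\qquad J_{n+1}=[k+1,k+1].
\]
We recover the tuple from this graph. Let $L_j$ be the set of vertices $v$ such that $J_v$ starts at $j$. The sets $L_0=\{0\},L_1,\dotsc,L_{k+1}$ are nonempty and partition the vertices. Suppose that we have found $L_0,\dotsc,L_j$, and that their union $U$ is not yet everything, so that $j\le k$. If $v\in U$ and $J_v$ ends at $b$, then the neighbors of $v$ outside $U$ form the set $L_{j+1}\cup\dotsb\cup L_b$, which is empty if $b\le j$. The value $b=j+1$ does occur: take $v=0$ if $j=0$, and any $v$ with $r_v=j$ otherwise. Hence $L_{j+1}$ is the smallest nonempty set among these sets of neighbors. In this way we find every $l_v$. Finally, $r_v+1$ is the largest $j$ for which $v$ has a neighbor in $L_j$.
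\end{proof}

\begin{corollary}\label{cor:crude}
$\log f_1(n)\ge2n\log n-O(n)$.
\end{corollary}
\begin{proof}
Let $k=\lfloor n/2\rfloor$. Choose $k$ intervals with endpoints in $[k]$ whose left endpoints form a permutation of $[k]$. There are $k!$ choices for the left endpoints, and then $k(k-1)\dotsm1$ for the right ones. Choose $k$ more whose right endpoints form a permutation of $[k]$, and append $[1,1]$ if $n$ is odd. The resulting tuple is tight, so $f_1(n+2)\ge t(n)\ge(k!)^4$.
\end{proof}

This completes the proof of Theorem~\ref{thm:complex}. For Theorem~\ref{thm:interval} we count tight tuples precisely.

\paragraph{A signed count.}
Let $T(x)=\sum_{n\ge0}t(n)x^n/n!$. The following formula is from \cite{cdk}. For earlier proofs by cancellation see Claesson and Hannah~\cite{ch} and Claesson~\cite{claesson}, and for the unlabeled analogue see Levande~\cite{levande}.

\begin{proposition}\label{prop:signed}
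$\displaystyle T(x)=\sum_{k\ge0}\prod_{j=1}^k(1-e^{-jx})$.
\end{proposition}
\begin{proof}
Call an $n$-tuple of intervals \emph{half-tight of length $k$} if its right endpoints form the set $[k]$ and its left endpoints lie in $[k]$. Give it the sign $(-1)^{n-k}$. Its $j$th \emph{block} is the nonempty set of indices whose intervals end at $j$. Each of these intervals has $j$ possible left endpoints, so the $j$th block has signed exponential generating function $\sum_{b\ge1}(-1)^{b-1}(jx)^b/b!=1-e^{-jx}$. The right-hand side is therefore the signed count of half-tight tuples.

Cut $[k]$ into runs of consecutive integers, starting a new run at each left endpoint, and contract every run to a point. This turns a half-tight tuple into a tight one, and merges the blocks within each run. To undo the operation, choose an ordered partition of each block of the tight tuple, expand the corresponding point into a run with one right endpoint for each part, and put the left endpoints at the start of the run. So half-tight tuples correspond bijectively to tight tuples with an ordered partition of each block. Splitting a block of size $b$ into $a$ parts contributes the factor $(-1)^{b-a}$ to the sign. These factors sum to $1$ over the ordered partitions of a block, because $\sum_{a\ge0}(1-e^{-x})^a=e^x$. Thus each tight tuple is counted with total weight~$1$.
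\end{proof}

\paragraph{The heat equation.}
We next prove an identity of Zagier~\cite{zagier}. Like him, we start from the telescoping step in Euler's proof of the pentagonal number theorem (see~\cite{andrews}).

\begin{proposition}\label{prop:heat}
The coefficient of $x^n$ in $e^{-x}T(24x)$ is
\[
c_n=\frac{(2n+1)!}{2\cdot n!}\,[u^{2n+1}]\,\frac{\sin 2u}{\cos 3u}.
\]
\end{proposition}
\begin{proof}
We work with formal power series in $u$ and $x$. Set
\[
z=e^{-2u},\qquad q=e^{-24x},\qquad P_k=\prod_{j=1}^k(1-zq^j),\qquad S(u,x)=(1-z)\sum_{k\ge0}z^kP_k.
\]
The sum converges formally, since $P_k$ has no terms of degree below $k$. Replacing $u$ by $u+12x$ turns $z$ into $qz$, and $(1-z)P_k$ into $P_{k+1}$. Hence
\[
S=1+\sum_{k\ge0}z^{k+1}(P_{k+1}-P_k)=1-\sum_{k\ge0}q^{k+1}z^{k+2}P_k=1-qz^2-q^2z^3S(u+12x,x).
\]
Write $E_m=e^{-mu-m^2x}$ and $H=E_1S$, and define a linear operator by $Bh=E_6\cdot h(u+12x,x)$. After multiplication by $E_1$, the last display reads
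\begin{equation}\label{eq:euler}
(1+B)H=E_1-E_5.
\end{equation}

The heat operator $D=\partial_x+\partial_u^2$ annihilates every $E_m$. It also commutes with $B$, as one sees by adding
\[
\partial_xBh=B(h_x+12h_u-36h)\qquad\text{and}\qquad\partial_u^2Bh=B(h_{uu}-12h_u+36h).
\]
So \eqref{eq:euler} gives $(1+B)DH=0$. But $1+B$ is injective: if a nonzero series is expanded in powers of $x$, then $1+B$ multiplies its lowest term by $1+e^{-6u}$. Therefore $DH=0$, and so
\begin{equation}\label{eq:heat}
\partial_x^n\partial_uH=(-1)^n\partial_u^{2n+1}H.
\end{equation}
The definition of $H$ with Proposition~\ref{prop:signed}, and \eqref{eq:euler} at $x=0$, give respectively
\[
\partial_uH(0,x)=2e^{-x}T(24x),\qquad H(u,0)=\frac{e^{-u}-e^{-5u}}{1+e^{-6u}}=\frac{\sinh2u}{\cosh3u}.
\]
Now evaluate \eqref{eq:heat} at $u=x=0$. The sign $(-1)^n$ is absorbed by passing from hyperbolic to trigonometric functions.
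\end{proof}

\paragraph{Proof of Theorem~\ref{thm:interval}.}
In the disc $|u|<\pi/2$, the only singularities of the odd function $\sin2u/\cos3u$ are simple poles at $\pm\pi/6$. The principal part at $\pi/6$ is $\frac{1}{2\sqrt3}(\pi/6-u)^{-1}$. Subtracting the two principal parts shows that
\[
c_n\sim\frac{(2n+1)!}{2\sqrt3\,n!}\Bigl(\frac6\pi\Bigr)^{2n+2}.
\]
In particular $c_n/c_{n-1}\to\infty$, so for large $n$ we have $|c_j|\le c_{n-1}$ for all $j<n$. Multiplying the series in Proposition~\ref{prop:heat} by $e^x$, we get
\[
\frac{24^n\,t(n)}{n!}=\sum_{j=0}^n\frac{c_{n-j}}{j!}=c_n+O(c_{n-1})\sim c_n.
\]
That is,
\begin{equation}\label{eq:asymptotic}
t(n)\sim\frac{6\sqrt3}{\pi^2}\,(2n+1)!\,\Bigl(\frac{3}{2\pi^2}\Bigr)^n.
\end{equation}
By Stirling's formula, both $\log t(n)$ and $\log t(n-2)$ equal $2n\log n-2n+n\log(6/\pi^2)+O(\log n)$. Proposition~\ref{prop:sandwich} places $\log f_1(n)$ between them.\qed

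\section{Collapsible complexes: proof of Theorem~\ref{thm:collapsible}}

\begin{proof}[Proof of the lower bound]
Partition $[n]$ into $V$ and $W$ with $|V|=\lfloor n/(d+1)\rfloor$. For each $\rho\subseteq W$ of size $d$ choose an arbitrary set $V_\rho\subseteq V$, and let $V_\rho=V$ when $|\rho|<d$. Then
\[
\Delta=\{\rho\cup\sigma:\rho\subseteq W,\ |\rho|\le d,\ \sigma\subseteq V_\rho\}
\]
is a simplicial complex that determines all the sets $V_\rho$. Go through the nonempty faces $\rho\subseteq W$ in order of decreasing size. When its turn comes, $\rho$ lies in the single maximal face $\rho\cup V_\rho$, so we may collapse it. What remains is the simplex on $V$, whose vertices can be collapsed one at a time. Hence $\log_2g_d(n)\ge|V|\binom{|W|}{d}$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of the upper bound]
We recall the standard argument. Suppose that $|\tau|\ge d+2$ and that all proper subsets of $\tau$ are faces of a $d$-collapsible complex. Consider the first collapse that picks a face $\sigma\subseteq\tau$, and take distinct $i,j\in\tau\setminus\sigma$. The faces $\tau\setminus\{i\}$ and $\tau\setminus\{j\}$ are still present at that moment, and both contain $\sigma$. They thus lie in a common maximal face, and so $\tau$ is a face. Consequently the complex is determined by its faces with at most $d+1$ vertices, and $\log_2g_d(n)\le\sum_{j\le d+1}\binom nj$.
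\end{proof}

\section{Problems and remarks}
\begin{itemize}
\item Formula \eqref{eq:asymptotic} is equivalent to $t(n)\sim12\sqrt3\,\pi^{-5/2}(n!)^2\sqrt n\,(6/\pi^2)^n$, which is the leading term in the theorem of Brightwell and Keller~\cite{bk}.

\item Since $BE_m=E_{m+6}$, iterating \eqref{eq:euler} suggests that $H$ is the partial theta series $E_1-E_5-E_7+E_{11}+\dotsb$. This sum diverges as a formal power series in $u$ and $x$. The heat equation is the one property of it that we need, and it can be proved without the sum.

\item By a separate planar construction, which we have not reproved, Bukh and Jeffs raise the lower constant in Theorem~\ref{thm:complex} to $3/d^d$ for $d\ge2$. Corollary~\ref{cor:crude} can replace Theorem~\ref{thm:interval} in that argument as well.

\item If every $V_\rho$ equals $V$, then $\Delta$ is the familiar extremal complex in the upper bound theorem of Kalai~\cite{kalai} and Eckhoff~\cite{eckhoff}. For $d=1$ our complexes are clique complexes of split graphs, as in \cite{bj}, and the lower constant in Theorem~\ref{thm:collapsible} is sharp by a theorem of Bender, Richmond and Wormald~\cite{brw}. For every $d$ the two constants in that theorem differ by a factor less than $e$. Is the lower one always the truth?
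\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{andrews}
G.~E. Andrews. Euler's pentagonal number theorem. \emph{Math. Mag.}, 56:279--284, 1983.

\bibitem{brw}
E.~A. Bender, L.~B. Richmond, and N.~C. Wormald. Almost all chordal graphs split. \emph{J. Austral. Math. Soc. Ser. A}, 38:214--221, 1985.

\bibitem{bcdk}
M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes, and S.~Kitaev. $(2+2)$-free posets, ascent sequences and pattern avoiding permutations. \emph{J. Combin. Theory Ser. A}, 117:884--909, 2010.

\bibitem{bk}
G.~Brightwell and M.~T. Keller. Asymptotic enumeration of labelled interval orders. arXiv:1111.6766, 2011.

\bibitem{bj}
B.~Bukh and R.~A. Jeffs. Enumeration of interval graphs and $d$-representable complexes. arXiv:2203.12063, 2022.

\bibitem{claesson}
A.~Claesson. The species of interval orders. arXiv:2608.22125, 2026.

\bibitem{cdk}
A.~Claesson, M.~Dukes, and M.~Kubitzke. Partition and composition matrices. arXiv:1006.1312, 2010.

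\bibitem{ch}
A.~Claesson and S.~A. Hannah. Decomposing labeled interval orders as pairs of permutations. \emph{Electron. J. Combin.}, 21(4):P4.16, 2014.

\bibitem{eckhoff}
J.~Eckhoff. An upper-bound theorem for families of convex sets. \emph{Geom. Dedicata}, 19:217--227, 1985.

\bibitem{gp}
C.~Gavoille and C.~Paul. Optimal distance labeling for interval graphs and related graph families. \emph{SIAM J. Discrete Math.}, 22:1239--1258, 2008.

\bibitem{hanlon}
P.~Hanlon. Counting interval graphs. \emph{Trans. Amer. Math. Soc.}, 272:383--426, 1982.

\bibitem{hj}
H.-K. Hwang and E.~Y. Jin. Asymptotics and statistics on Fishburn matrices and their generalizations. arXiv:1911.06690, 2019.

\bibitem{kalai}
G.~Kalai. Intersection patterns of convex sets. \emph{Israel J. Math.}, 48:161--174, 1984.

\bibitem{khamis}
S.~M. Khamis. Exact counting of unlabeled rigid interval posets regarding or disregarding height. \emph{Order}, 29:443--461, 2012.

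\bibitem{levande}
P.~Levande. Fishburn diagrams, Fishburn numbers and their refined generating functions. \emph{J. Combin. Theory Ser. A}, 120:194--217, 2013.

\bibitem{wegner}
G.~Wegner. $d$-collapsing and nerves of families of convex sets. \emph{Arch. Math.}, 26:317--321, 1975.

\bibitem{zagier}
D.~Zagier. Vassiliev invariants and a strange identity related to the Dedekind eta-function. \emph{Topology}, 40:945--960, 2001.

\end{thebibliography}
\end{document}
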